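% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes
\define\R{\Bbb R}
\define\dens{\operatorname{dens}}
\define\id{\operatorname{id}}
\hsize=6.5truein

\topmatter
\title
Open embeddings of LF-manifolds
\endtitle
\abstract
We solve the open embedding problem and the classification problem for
manifolds modeled on LF-spaces.
\proclaim{Theorem} Let $E$ be an LF-space, or the space of distributions.
\item{a.} Every connected paracompact $E$-manifold is homeomorphic to an open
subset of $E$.
\item{b.} Every homotopy equivalence between paracompact $E$-manifolds is
homotopic to a homeomorphism.
\endproclaim
The main step shows that the charts of such a manifold form a directed family:
the union of two charts is again a chart.
\endabstract
\keywords LF-spaces, infinite-dimensional manifolds, open embeddings,
paracompact spaces
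\endkeywords
\subjclass 57N20, 57N17, 46A13
\endsubjclass
\endtopmatter

\document

\head 1. Introduction \endhead

D. W. Henderson \cite{Hen} proved that separable Hilbert manifolds are open
subsets of Hilbert space and are classified by homotopy type. With R. Schori he
extended this to a large class of metrizable models \cite{H-S}. We prove the
corresponding theorems for LF-spaces, which are not metrizable.

\definition{1.1. Definition} An {\bf LF-space} is the locally convex inductive
limit of a strictly increasing sequence of Fr\'echet spaces, each a closed
subspace of the next. Given a space $E$, an {\bf $E$-domain} is a space
homeomorphic to an open subset of $E$. An {\bf $E$-manifold} is a paracompact
Hausdorff space covered by open $E$-domains.
\enddefinition

The simplest LF-space is the direct limit $\R^\infty$ of Euclidean spaces. Its
manifolds were embedded and classified by R. Heisey \cite{Hei} (see also
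\cite{Sa$_1$}). By a theorem of P. Mankiewicz \cite{Ma}, all other separable
LF-spaces, the space of test functions among them, are homeomorphic to
$\ell_2\times\R^\infty$. Manifolds with this model include the groups of
compactly supported diffeomorphisms of non-compact manifolds \cite{BMSY}.

K. Mine and K. Sakai classified the open subsets of
$\ell_2(\kappa)\times\R^\infty$ in \cite{M-S$_1$}, and triangulated the open
subsets of the remaining LF-spaces in \cite{M-S$_2$}. Their work leaves the
problem of whether every connected LF-manifold is such an open subset. The
closest results known to us require additional global structure. T. Banakh and
D. Repov\v s \cite{B-R} recognize open subsets of LF-spaces among uniform direct
limits, and \cite{BMRSY} treats groups with a suitable tower of subgroups. The
classical methods do not apply directly, since $\ell_2\times\R^\infty$ is neither
metrizable nor a direct limit of a sequence of compacta.

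By a {\bf model space} we mean an LF-space not homeomorphic to $\R^\infty$, or
the countable power $(\R^\infty)^\omega$. The latter is homeomorphic to the
space of distributions with its strong topology \cite{Ba}. Together with
Heisey's results, the next two theorems cover all LF-spaces. We write $\dens$
for density and $\approx$ for ``is homeomorphic to''.

\proclaim{1.2. Theorem} Let $E$ be a model space. Every $E$-manifold $M$ with
$\dens M\le\dens E$ is homeomorphic to an open subset of $E$. In particular,
this holds for every connected $E$-manifold.
\endproclaim

\proclaim{1.3. Theorem} Let $E$ be a model space. Every homotopy equivalence
between $E$-manifolds is homotopic to a homeomorphism.
\endproclaim

Paracompactness and the bound on density are both necessary in 1.2, because open
subsets of $E$ have these properties.

Our gluing step has a parallel in J. Dydak's paper \cite{Dy} on extension theory. He shows
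that a map on a closed subset of a paracompact space extends if, near each point,
it takes values in one member of a directed family of extensors. His proof sorts
points by the finite set of functions of a partition of unity which are positive
at them. Hanner's local-to-global theorem thereby reduces to the case of two
sets. We state our gluing step in his terms, with charts in place of extensors, so the task is to
prove that charts form a directed family.

\proclaim{1.4. Theorem} Let $E$ be a model space. If a perfectly normal space is
the union of two open $E$-domains, then it is an $E$-domain.
\endproclaim

We begin with the gluing step. In the form needed here it goes back to
E. Michael \cite{Mi}, and we include the proof.

\proclaim{1.5. Theorem} Let $\Cal G$ be an open cover of a paracompact space $X$.
Then $X\in\Cal G$ provided that
\item{a.} open subsets of members of $\Cal G$ belong to $\Cal G$,
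\item{b.} any two members of $\Cal G$ are contained in a third,
\item{c.} unions of pairwise disjoint members of $\Cal G$ belong to $\Cal G$.
\endproclaim
\demo{Proof} Take a locally finite partition of unity $\{g_s\}_{s\in S}$ whose
cozero sets belong to $\Cal G$. For a finite non-empty $T\subset S$, let $V_T$
consist of all $x$ such that $g_s(x)>0$ and $g_s(x)>g_t(x)$ whenever $s\in T$ and
$t\notin T$. These sets are open, belong to $\Cal G$, and cover $X$. Distinct
sets $T$ of equal cardinality give disjoint sets $V_T$. Hence the sets
$G_n=\bigcup_{|T|\le n}V_T$ belong to $\Cal G$ and form an increasing cover of $X$.

Take a locally finite partition of unity $\{k_n\}$ subordinate to $\{G_n\}$ and
put $\alpha=\sum_n nk_n$. The open set $A_m=\alpha^{-1}(m-1,m+1)$ lies in
$G_{m+1}$. By a) and c), the union of the $A_m$ with $m$ even belongs to $\Cal G$,
and so does the union of those with $m$ odd. These two sets cover $X$, so b)
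applies.
\qed
\enddemo

\demo{Proof of 1.2 from 1.4} We use two elementary facts proved in 2.5. All open
subsets of $E$ are cozero sets, and $E$ contains $\kappa=\dens E$ disjoint open
copies of itself.

Choose a locally finite partition of unity $\{g_s\}$ on $M$ whose closed supports
lie in open $E$-domains $U_s$. Given an open set $G\subset M$, choose
$a_s:U_s\to[0,1]$ with cozero set $G\cap U_s$. Then $G$ is the cozero set of
$\sum_s g_sa_s$. Thus $M$ and all its subspaces are perfectly normal.

Let $\Cal G$ consist of all open $E$-domains in $M$. Condition 1.5a is clear and
1.5b follows from 1.4. A disjoint family of non-empty open subsets of $M$ has at
most $\kappa$ members, which gives 1.5c. Therefore $M\in\Cal G$.

Finally, let $M$ be any connected $E$-manifold, and take a locally finite cover
by non-empty open $E$-domains. Each member has density at most $\kappa$, so it
meets at most $\kappa$ members. By connectedness the cover has at most $\kappa$
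members, and $\dens M\le\kappa$.
\qed
\enddemo

\proclaim{1.6. Corollary} If $E$ is a model space and $M$ is an $E$-manifold, then
$M\approx M\times E$. If $E=\ell_2(\kappa)\times\R^\infty$, then
$M\approx N\times\R^\infty$ for some $\ell_2(\kappa)$-manifold $N$.
\endproclaim
\demo{Proof} Each component of $M$ is an $E$-domain by 1.2. Apply 2.6 and 2.2b
below to the components.
\qed
\enddemo

\proclaim{1.7. Corollary} Let $G$ be a connected Hausdorff topological group
locally homeomorphic to $\ell_2\times\R^\infty$. Then $G$ is homeomorphic to an
open subset of $\ell_2\times\R^\infty$. If $G$ is contractible, then
$G\approx\ell_2\times\R^\infty$.
\endproclaim
\demo{Proof} The identity has a symmetric open neighborhood $V$ with a countable
network. So $G=\bigcup_nV^n$ has a countable network too. Being regular and
Lindel\"of, $G$ is paracompact, and 1.2 and 1.3 apply.
\qed
\enddemo

To prove 1.4 we identify the union of two charts $U$ and $V$ with two cylinders
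glued along $U\cap V$, one for each of the inclusions into $U$ and $V$. We show
that such a cylinder depends only on the homotopy class of the inclusion. This
lets us replace the two charts by open subsets of a single copy of $E$.

\head 2. Model spaces \endhead

All maps are continuous and $I=[0,1]$. If $J$ and $J'$ have base points denoted
by $0$, then $X\times J\approx_0X\times J'$ means that there is a homeomorphism
sending $(x,0)$ to $(x,0)$ for all $x\in X$. This relation passes from $X$ to any
space homeomorphic to a product $X'\times X$.

We quote two groups of results. For the first, see \cite{H-S}, \cite{Ch},
\cite{To}, or the book \cite{Sa$_2$}. A closed subset $A$ of $X$ is a
{\bf Z-set} if there is a homotopy $h_t:X\to X$ with $h_0=\id$ and
$h_t(X)\cap A=\emptyset$ for $t>0$.

\proclaim{2.1. Theorem} Let $H$ be an infinite-dimensional Hilbert space.
\item{a.} $\R^\omega\approx\ell_2$, and $H\times J\approx H$ if $J$ is an interval,
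$I^\omega$, $\ell_2$, or $H$.
\item{b.} $N\times H\approx N$ for every $H$-manifold $N$.
\item{c.} Every homeomorphism between Z-sets of $H$ extends to a homeomorphism
of $H$.
\endproclaim

The set $H\times\{j\}$ is a Z-set in $H\times J$ if $j$ is an end point of an
interval $J$, or the origin of $J=I^\omega$ or $J=H$. Hence a) and c) give
$$H\times I\approx_0H\times[0,\infty)\approx_0H\times I^\omega
\approx_0H\times H.\tag1$$
They also give a homeomorphism
$$\nu:\ell_2\times[0,1]\to\ell_2\times(0,1]
\quad\text{which is the identity on }\ell_2\times\{1\}.\tag2$$

Part a) of the next theorem is from \cite{Ma}, combined with \cite{To}. Part b) is
from \cite{M-S$_1$} and part c) is from \cite{M-S$_2$}.

\proclaim{2.2. Theorem (Mankiewicz, Mine-Sakai)} Let $E$ be an LF-space not
homeomorphic to $\R^\infty$.
\item{a.} $E$ is homeomorphic to a locally convex direct sum
$\bigoplus_{n\ge1}H_n$ of infinite-dimensional Hilbert spaces whose densities are
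either all equal, or uncountable and strictly increasing. In the first case
$E\approx H_1\times\R^\infty$.
\item{b.} In the first case every open subset of $E$ is homeomorphic to
$N\times\R^\infty$ for some $H_1$-manifold $N$.
\item{c.} In the second case every open subset of $E$ is homeomorphic to
$|K|\times E$ for some simplicial complex $K$ with the metric topology.
\endproclaim

From now on a model space is understood to be either $\bigoplus H_n$ as in 2.2a or
$(\R^\infty)^\omega$, with its natural locally convex structure. Recall that a
countable locally convex direct sum carries the box topology. Let $C$ be the set
of points of $\R^\infty$ with all coordinates non-negative.

The following lemma uses Sakai's back-and-forth method \cite{Sa$_1$}.

\proclaim{2.3. Lemma}
$\R^\infty\times I\approx_0\R^\infty\times C\approx_0\R^\infty\times\R^\infty$.
\endproclaim
\demo{Proof} Let $Y=\R^\infty\times J$ be one of the three spaces and put
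$A=\R^\infty\times\{0\}$. The space $Y$ is the direct limit of an increasing
sequence of finite-dimensional compact metric spaces $Y_n$, and each compact
subset of $Y$ lies in some $Y_n$.

Let $L\ne\emptyset$ be closed in a finite-dimensional compact metric space $K$.
We claim that every embedding $f=(f_1,f_2):L\to Y$ extends to an embedding of $K$
which sends $K-L$ into $Y-A$. Only finitely many coordinates of $f$ are non-zero,
so Tietze's theorem extends $f$ over $K$ using those coordinates. If $J=I$, replace
$f_2$ by $\max(f_2,\min(1,d(\cdot,L)))$. Otherwise append $d(\cdot,L)$ to $f_2$ as
a new coordinate. Then append to $f_1$ the coordinates of an embedding of $K/L$ in
a Euclidean space which sends the point $L$ to $0$. This proves the claim.

Let $Y'$ be another of the three spaces. Call a homeomorphism $f:K\to K'$ between
compact subsets of $Y$ and $Y'$ good if $K\cap A=K'\cap A$ and $f$ is the identity
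on this set. A good $f$ extends by the identity to an embedding of
$K\cup(Y_n\cap A)$. By the claim it extends to a good homeomorphism with domain
$K\cup Y_n$. The same applies to $f^{-1}$. Start with the origin and extend
alternately in the two directions. The union is a bijection $Y\to Y'$ which fixes
$A$. It is continuous on each $Y_n$ and its inverse is continuous on each $Y'_n$,
so it is a homeomorphism.
\qed
\enddemo

Next we need the coordinate shifting of Anderson and Schori \cite{A-S}, in a
version that uses no metric. Let $F$ be $[-1,1]$, $(-1,1)$, or a topological
vector space. Let $L$ be a space such that all open subsets of each $F^n\times L$
are cozero sets. Put $P=F^\omega\times L$, with projections
$\pi_n:P\to F^n\times L$ for $n\ge1$.

A {\bf gauge} of an open set $G\subset P$ is a sequence of maps
$a_n:P\to[0,\infty)$ such that $a_n$ factors through $\pi_n$ and $G$ is the union
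of the cozero sets of the $a_n$. Every open $G$ has a gauge. Indeed, if $G_n$ is
the largest open subset of $F^n\times L$ with $\pi_n^{-1}(G_n)\subset G$, then
$G=\bigcup_n\pi_n^{-1}(G_n)$.

\proclaim{2.4. Lemma} A gauge $\{a_n\}$ of $G$ determines a map
$\tau:P\to(1,\infty]$ and a homeomorphism $\Theta:G\times F\to G$ such that
\item{a.} $\tau(z)<\infty$ if and only if $z\in G$,
\item{b.} $\pi_n\Theta(z,y)=\pi_n(z)$ for $n\le\tau(z)$,
\item{c.} $\Theta(z,y)$ depends only on $z$, $y$, and the numbers $a_n(z)$.
\endproclaim
\demo{Proof} Put $A(z,t)=\sum_na_n(z)\max(0,t-n)$. This function is continuous,
and it vanishes for $z\notin G$. For $z\in G$ it is unbounded in $t$ and strictly
increasing where it is positive. Define $\tau(z)$ by $A(z,\tau(z))=1$ for $z\in G$,
and put $\tau(z)=\infty$ otherwise. The conditions $\tau(z)>t$ and $\tau(z)<t$ are
equivalent to $A(z,t)<1$ and $A(z,t)>1$, so $\tau$ is continuous. Only indices
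$n<t$ contribute to $A(z,t)$. Consequently, for $z\in G$,
$$\pi_n(z')=\pi_n(z)\text{ for all }n\le\tau(z)
\quad\text{implies}\quad\tau(z')=\tau(z).\tag3$$

Let $R_s:F^2\to F^2$, $s\in I$, be the rotation through the angle $s\pi/2$. If $F$
is an interval, follow the rotation by the radial rescaling which restores the
maximum norm. In all cases $R_0=\id$ and $R_1(a,b)=(-b,a)$. For $n\ge1$ and
$t\in[n,n+1]$ define $\theta_t:F^\omega\times F\to F^\omega$ by
$$\theta_t(x,y)=(x_1,\dots,x_n,R_{t-n}(y,-x_{n+1}),-x_{n+2},-x_{n+3},\dots).$$
The two formulas at an integer $t$ agree. Each $\theta_t$ is a homeomorphism
which keeps the coordinates $x_i$ with $i\le t$. Both $\theta_t$ and its inverse
are jointly continuous in $t$ and their arguments.

For $z=(x,l)\in G$ put $\Theta(z,y)=(\theta_{\tau(z)}(x,y),l)$. By (3) this point
has the same value of $\tau$ as $z$, so it lies in $G$. Using (3) again, $\Theta$
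has the continuous inverse $(x',l)\mapsto((x,l),y)$, where
$(x,y)=\theta_{\tau(x',l)}^{-1}(x')$.
\qed
\enddemo

Apart from local convexity, the rest of the paper uses only the following
properties of a model space.

\proclaim{2.5. Proposition} Let $E$ be a model space.
\item{a.} Every open subset of $E$ is paracompact and is a cozero set.
\item{b.} $E\approx E\times E\approx E\times\ell_2$.
\item{c.} Every $E$-domain is homeomorphic to $X\times E$ for some space $X$.
\item{d.} $E\times I\approx_0E\times E$.
\item{e.} $E$ contains $\dens E$ disjoint open copies of itself.
\endproclaim
\demo{Proof} First let $E=\bigoplus H_n$, and put $E_n=H_1\times\dots\times H_n$.

a) Points of $E_n$ have basic neighborhoods $V\times B$ in $E$, where $V$ is open
in $E_n$ and $B\subset\bigoplus_{i>n}H_i$ is the open unit ball of a continuous
norm $\max_i\|y_i\|/\varepsilon_i$. These are cozero sets. Let $\Cal U$ be a family
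of open subsets of $E$ with union $O$. Cover each $O\cap E_n$ by sets $V$ from a
$\sigma$-discrete base of $E_n$ for which some $V\times B_V$ lies in a member of
$\Cal U$. The sets $V\times B_V$, taken over all $n$, cover $O$ and form a
$\sigma$-discrete family in $E$. It follows that $O$ is a cozero set and, being
regular, is paracompact.

b) Use the linear isomorphisms $H_n\cong H_n\times H_n$ and
$H_1\cong H_1\times\ell_2$.

c) This follows from 2.2 and 2.1b.

d) The isomorphisms $H_n\cong H_n\times\R$ give $E\approx E\times\R^\infty$. So
$E\times I\approx_0E\times C$ by 2.3. By (1),
$H_n\times[0,\infty)\approx_0H_n\times H_n$ for each $n$. These homeomorphisms fix
the origins, so their box product preserves finitely supported sequences. It
gives $E\times C\approx_0E\times E$.

e) The space $H_n$ contains $\dens H_n$ disjoint open balls, so $E$ contains that
many disjoint open copies of itself. Take countably many copies, and inside the
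$n$-th one take $\dens H_n$ copies. The total is $\sup_n\dens H_n=\dens E$.

Now let $E=(\R^\infty)^\omega$. It is regular and has a countable network, which
gives a). Part b) follows from $\R^\infty\approx\R^\infty\times\R$ and
$\R^\omega\approx\ell_2$. It implies e), as $E$ is separable. For c), note that
$E\approx E^\omega$ and apply 2.4 with $F=E$ and $L$ a point. Finally, b), (1), and
2.3 give
$$E\times I\approx_0E\times I^\omega=(\R^\infty\times I)^\omega
\approx_0(\R^\infty\times\R^\infty)^\omega=E\times E.\qed$$
\enddemo

We fix a model space $E$ for the remainder of the paper.

\proclaim{2.6. Corollary} Let $X$ be an $E$-domain and let $J$ be an interval,
$\ell_2$, or $E$. The projection $X\times J\to X$ is homotopic to a homeomorphism.
\endproclaim
\demo{Proof} Write $X=X_0\times E$ and take the product of $\id_{X_0}$ with a
homeomorphism $E\times J\to E$. It is homotopic to the projection because $E$ is
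contractible.
\qed
\enddemo

Let $F$ be $[-1,1]$ or $(-1,1)$. The {\bf variable product} determined by a map
$r:X\to[0,\infty)$ is
$$X\times_rF=\{(x,r(x)y)\mid x\in X,\ y\in F\}\subset X\times\R.$$
For $r=0$ we identify it with $X$.

\proclaim{2.7. Proposition} Let $X$ be an $E$-domain and let
$r,\lambda:X\to[0,\infty)$ be maps. There is a homeomorphism
$X\times_{r+\lambda}F\to X\times_rF$ which is the identity over $\lambda^{-1}(0)$.
\endproclaim
\demo{Proof} By 2.1a and 2.5 we may regard $X$ as an open subset of
$F^\omega\times E$, and 2.4 applies with $L=E$. Let $\rho:X\to[0,\infty)$ have
cozero set $G$, and choose a gauge of $G$. Define $\Theta_\rho:X\times_\rho F\to X$ by
$$\Theta_\rho(z,\rho(z)y)=\Theta(z,y)\text{ for }z\in G,\qquad
\Theta_\rho(z,0)=z\text{ for }z\notin G.$$
This is a bijection, and it is a homeomorphism over the open set $G$.

Let $z_0\in X-G$. As $z\to z_0$ we have $\tau(z)\to\infty$. By 2.4b, for each $n$
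the map $\Theta_\rho$ and its inverse preserve $\pi_n$ near $(z_0,0)$ and $z_0$
respectively. Hence $\Theta_\rho$ is continuous at $(z_0,0)$, and the
$X$-coordinate of $\Theta_\rho^{-1}$ is continuous at $z_0$. The real coordinate of
$\Theta_\rho^{-1}$ is bounded in absolute value by $\rho$ of the $X$-coordinate, so
it tends to $0$. Thus $\Theta_\rho$ is a homeomorphism.

Choose gauges $\{a_n\}$ and $\{b_n\}$ for the cozero sets of $r$ and $\lambda$, and
use $\{a_n+b_n\}$ for that of $r+\lambda$. By 2.4c, $\Theta_r$ and
$\Theta_{r+\lambda}$ agree over $\lambda^{-1}(0)$. So
$\Theta_r^{-1}\Theta_{r+\lambda}$ is the required homeomorphism.
\qed
\enddemo

\head 3. Stable unknotting \endhead

In this section we show that homotopic embeddings become equivalent after
multiplication by $E$. A continuous family of seminorms takes the place of the
distance to the boundary of an open set.

\proclaim{3.1. Lemma} Let $O$ be open in $E$. There are seminorms $N_p$ on $E$, for
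$p\in O$, such that $(p,e)\mapsto N_p(e)$ is continuous and $N_p(e)<1$ implies
$p+e\in O$.
\endproclaim
\demo{Proof} Cover $O$ by open sets $G_s$ for which there are continuous seminorms
$\|\cdot\|_s$ with $G_s+\{e\mid\|e\|_s<1\}\subset O$. Take a subordinate locally
finite partition of unity $\{g_s\}$ and put $N_p(e)=\sum_sg_s(p)\|e\|_s$. If
$N_p(e)<1$, then $\|e\|_s<1$ for some $s$ with $p\in G_s$.
\qed
\enddemo

\proclaim{3.2. Corollary} Let $f:X\to Y$ be a map between open subsets of $E$.
The map $x\mapsto(f(x),x)$ is homotopic to an open embedding $X\to Y\times X$, and
$f$ is homotopic to an open embedding $X\to Y$.
\endproclaim
\demo{Proof} Apply 3.1 to $Y$. The map
$$(x,e)\mapsto\Bigl(f(x)+\frac{e}{1+N_{f(x)}(e)},\ x\Bigr)$$
is a homeomorphism of $X\times E$ onto the open subset of $Y\times X$ defined by
$N_{f(x)}(y-f(x))<1$. By 2.6 there is a homeomorphism $X\to X\times E$ homotopic
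to $x\mapsto(x,0)$, and the composition proves the first assertion. For the second,
compose further with the inclusion $Y\times X\subset Y\times E$ and a homeomorphism
$Y\times E\to Y$ from 2.6.
\qed
\enddemo

We now move a point along a path by a product of elementary pushes. There is no
bound on the number of pushes. As with the locally compact maps of \cite{Dy}, it
is enough to have a bound near each value of the parameter.

\proclaim{3.3. Lemma} Let $O$ be open in $E$, let $X$ be paracompact, and let
$h:X\times I\to O$ be a map. There are homeomorphisms $\Phi_{x,t}$ of $O$ such that
\item{a.} $\Phi_{x,t}(z)$ and $\Phi_{x,t}^{-1}(z)$ are continuous in $(x,t,z)$,
\item{b.} $\Phi_{x,0}=\id$ and $\Phi_{x,t}(h(x,0))=h(x,t)$.
\endproclaim
\demo{Proof} For $p,q\in O$ with $N_p(q-p)<1$ define $P_{p,q}:E\to E$ by
$$P_{p,q}(z)=z+\max(0,1-N_p(z-p))\,(q-p).$$
The equation $P_{p,q}(z)=z'$ holds exactly when $z=z'-s(q-p)$ and
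$$s-\max\bigl(0,1-N_p(z'-p-s(q-p))\bigr)=0.$$
The maximum is Lipschitz in $s$ with constant $N_p(q-p)<1$. So the left side is
strictly increasing in $s$, and it has a unique root, which lies in $[0,1]$. The
left side is continuous in all variables, so the root is continuous in $(p,q,z')$.
Thus $P_{p,q}$ is a homeomorphism, and both $P_{p,q}(z)$ and $P_{p,q}^{-1}(z)$ are
continuous in $(p,q,z)$. It fixes $E-O$ pointwise and therefore preserves $O$.
Also $P_{p,q}(p)=q$ and $P_{p,p}=\id$.

Let $X_n$ be the set of $x$ such that $N_{h(x,s)}(h(x,t)-h(x,s))<1$ whenever
$|s-t|\le1/n$. By compactness of $I\times I$, these sets form an increasing open
cover of $X$. Take a subordinate locally finite partition of unity $\{g_n\}$ and put
$\varepsilon=\sum_ng_n/n$. If $n$ is the least index with $g_n(x)>0$, then
$x\in X_n$ and $0<\varepsilon(x)\le1/n$. Hence, with
$p_m=h(x,\min(t,m\varepsilon(x)))$, we may define
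$$\Phi_{x,t}=\cdots\circ P_{p_2,p_3}\circ P_{p_1,p_2}\circ P_{p_0,p_1}.$$
On the open set where $\varepsilon>1/m$, all factors after the first $m$ are the
identity. This gives a) and b).
\qed
\enddemo

The next proof combines 3.3 with Klee's graph trick \cite{Kl}.

\proclaim{3.4. Proposition} Let $A$ and $O$ be $E$-domains. Let $i,j:A\to O$ be
homotopic closed embeddings whose images are neighborhood retracts of $O$. There
is a homeomorphism of $O\times E$ which sends $(i(a),0)$ to $(j(a),0)$ for all
$a\in A$.
\endproclaim
\demo{Proof} Regard $A$ and $O$ as open subsets of $E$, and let $A$ be the cozero
set of $\delta:E\to I$. The graph of $1/\delta$ over $A$ is closed in $E\times\R$
and is a retract of $A\times\R$. As $E\times\R\approx E$, there is a closed
embedding $k:A\to E$ whose image is a neighborhood retract.

Extend $ki^{-1}:i(A)\to E$ to a map $u:O\to E$, using a neighborhood retraction
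and a Urysohn function. The homeomorphism $S_i(z,e)=(z,e+u(z))$ of $O\times E$
sends $(i(a),0)$ to $(i(a),k(a))$. Define $S_j$ in the same way.

Apply 3.3 to a homotopy from $i$ to $j$. Choose an open set $G\supset k(A)$ and a
map $\rho:G\to A$ with $\rho k=\id$. Choose $\mu:E\to I$ equal to $1$ on $k(A)$,
with closed support in $G$. Put
$$\Psi(z,e)=(\Phi_{\rho(e),\mu(e)}(z),e)\text{ for }e\in G,\qquad
\Psi(z,e)=(z,e)\text{ for }e\notin G.$$
This is a homeomorphism s ending $(i(a),k(a))$ to $(j(a),k(a))$. So
$S_j^{-1}\Psi S_i$ has the required property.
\qed
\enddemo

\head 4. Collars and cylinders \endhead

To use 3.4 we must remove the extra factor $E$. This is possible for collared
subsets.

\definition{4.1. Definition} A subset $A$ of $O$ is {\bf collared} if there is a
closed embedding $c:A\times I\to O$ such that $c(a,0)=a$ for $a\in A$ and
$c(A\times[0,1))$ is open. Such an $A$ is a closed neighborhood retract of $O$.
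\enddefinition

\proclaim{4.2. Lemma} Let $A$ and $O$ be $E$-domains, with $A$ collared in $O$.
\item{a.} There is a homeomorphism $\gamma:O\to O\times E$ with $\gamma(a)=(a,0)$
for $a\in A$.
\item{b.} There is a homeomorphism $O\to O-A$ which is homotopic in $O$ to the
identity.
\endproclaim
\demo{Proof} a) Define a map $r:O\to I$ by $r(c(a,s))=s$ and $r=1$ outside the
collar. Let $F=[-1,1]$. By 2.7 there is a homeomorphism $O\to O\times_rF$ which
sends $a\in A$ to $(a,0)$.

Over the collar, $O\times_rF$ is $A\times\Delta$, where $\Delta$ is the triangle
$\{(s,y)\mid |y|\le s\le1\}$. Over the closed set $r^{-1}(1)$ it is the full product
with $F$. Choose a homeomorphism $\Delta\to I\times F$ which is the identity on the
side $s=1$ and sends $(0,0)$ to $(0,-1)$. It induces a homeomorphism
$O\times_rF\to O\times F$ sending $(a,0)$ to $(a,-1)$. Identify $(F,-1)$ with $(I,0)$.
It remains to note that $O\times I\approx_0O\times E$, by 2.5c and 2.5d.

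b) By 2.6 we may write $A=A_0\times\ell_2$. Use $\id_{A_0}\times\nu$ on the collar,
where $\nu$ is as in (2), and use the identity outside it. The straight-line
homotopy from the identity to $\nu$ in $\ell_2\times I$ is stationary on
$\ell_2\times\{1\}$, so it gives the required homotopy.
\qed
\enddemo

\definition{4.3. Definition} The {\bf cylinder} of an open embedding $f:X\to Y$ of
$E$-domains is the space
$$Z(f)=(f(X)\times\{0\})\cup(Y\times(0,1])\subset Y\times I.$$
Its {\bf bottom} $f(X)\times\{0\}$ is identified with $X$, and its {\bf top}
$Y\times\{1\}$ is identified with $Y$. We call these its ends. The cylinder with
its top removed is denoted by $Z^\circ(f)$.
\enddefinition

Both $Z(f)$ and $Z^\circ(f)$ are open in $Y\times I$, so they are $E$-domains. Let
$\delta:Y\to[0,1/3]$ have cozero set $f(X)$. Then
$(x,s)\mapsto(f(x),s\delta(f(x)))$ is a collar of the bottom. Its image is closed
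because it is the part of the cylinder where $t\le\delta(y)$. The top has the collar
$Y\times[2/3,1]$, disjoint from the first one. Removing the ends leaves
$Y\times(0,1)$. Therefore 4.2b and 2.6 show that
$$\text{the projections }Z(f)\to Y\text{ and }Z^\circ(f)\to Y
\text{ are homotopic to homeomorphisms.}\tag4$$

\proclaim{4.4. Theorem} If $f,f':X\to Y$ are homotopic open embeddings of
$E$-domains, then there is a homeomorphism $Z(f)\to Z(f')$ which is the identity on
both ends.
\endproclaim
\demo{Proof} The disjoint union $A=X\sqcup Y$ is an $E$-domain, collared in both
cylinders. Let $\eta:Z(f)\to Y$ and $\eta':Z(f')\to Y$ be homeomorphisms given by
(4). Then $\eta|A$ and $\eta'|A$ are closed embeddings onto neighborhood retracts of
$Y$. They are homotopic to $f\sqcup\id_Y$ and $f'\sqcup\id_Y$ respectively, hence to
each other. By 3.4 some homeomorphism $\Phi$ of $Y\times E$ sends $(\eta(a),0)$ to
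$(\eta'(a),0)$ for all $a\in A$.

Let $\gamma$ and $\gamma'$ be given by 4.2a for the two cylinders. The composition
$$(\gamma')^{-1}\circ(\eta'\times\id)^{-1}\circ\Phi\circ(\eta\times\id)\circ\gamma$$
is the identity on $A$.
\qed
\enddemo

\proclaim{4.5. Lemma} Let $f:X\to Y$ and $g:Y\to T$ be open embeddings of
$E$-domains. Gluing the top of $Z(f)$ to the bottom of $Z(g)$ gives a space
homeomorphic to $Z(gf)$ by a homeomorphism which is the identity on both ends.
\endproclaim
\demo{Proof} We may assume that $f$ and $g$ are inclusions. The glued space is
$$(X\times\{0\})\cup(Y\times(0,1])\cup(T\times(1,2])\subset T\times[0,2],$$
since the two cylinders are the closed parts $t\le1$ and $t\ge1$ of this set. Let
$\delta:T\to I$ have cozero set $Y$. Send $(z,t)$ to $(z,1-\delta(z)(1-t))$ for
$t\le1$, and fix the points with $t\ge1$. This is a homeomorphism onto
$$\{(z,t)\mid 1-\delta(z)<t\le2\}\cup\{(z,1-\delta(z))\mid z\in X\},$$
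as one checks separately on the two closed parts. Now rescale each interval
$[1-\delta(z),2]$ affinely onto $I$.
\qed
\enddemo

\head 5. Union and classification theorems \endhead

\demo{5.1. Proof of 1.4} Let $M=U\cup V$, where $U$ and $V$ are open $E$-domains,
and put $W=U\cap V$. By 2.5e we may assume $W\ne\emptyset$.

{\it Step 1. $M\approx M\times F$, where $F=(-1,1)$.} Choose a partition of unity
$a+b=1$ such that the closed supports of $a$ and $b$ lie in $U$ and $V$
respectively. By 2.7 there is a homeomorphism $V\times_{a+b}F\to V\times_aF$ which is
the identity wherever $b=0$. It extends by the identity to a homeomorphism
$M\times F\to M\times_aF$. Applying 2.7 over $U$ in the same way gives
$M\times_aF\approx M$.

{\it Step 2. $M\times F$ is homeomorphic to}
$$D=(U\times(-1,0))\cup(W\times\{0\})\cup(V\times(0,1))\subset M\times\R.$$
Since $M$ is perfectly normal, there are maps $u,v:M\to I$ with $u+v=1$ whose
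cozero sets are exactly $U$ and $V$. Send $(m,t)\in D$ to $(m,u(m)t)$ if $t\le0$ and
to $(m,v(m)t)$ if $t\ge0$. This is a homeomorphism onto
$\{(m,t)\mid -u(m)<t<v(m)\}$, as one checks on the closed parts $t\le0$ and $t\ge0$.
Adding $u(m)$ to the second coordinate carries this set onto $M\times(0,1)$.

{\it Step 3. $D$ is an $E$-domain.} Choose open embeddings $\varphi:U\to E$ and
$\psi:V\to E$, and define open subsets of $E\times E$ by
$$U'=E\times\varphi(U),\qquad V'=\psi(V)\times E.$$
By 3.2 there is an open embedding $h:W\to\psi(V)\times\varphi(W)$ homotopic to
$w\mapsto(\psi(w),\varphi(w))$. Its image lies in $U'\cap V'$, so
$$D'=(U'\times(-1,0))\cup(h(W)\times\{0\})\cup(V'\times(0,1))$$
is open in $E\times E\times\R\approx E$. We show that $D\approx D'$.

By 2.6 there is a homeomorphism $f:V\to V'$ homotopic to $x\mapsto(\psi(x),0)$. As
$E$ is contractible, $f|W$ and $h$ are homotopic open embeddings of $W$ into $V'$.
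The map $f\times\id$ identifies the cylinder of the inclusion $W\to V$ with
$Z(f|W)$. By 4.4, the latter is homeomorphic to the cylinder of $h:W\to V'$ by a
homeomorphism which is the identity on the ends. Removing the tops, we obtain a
homeomorphism from the part $t\ge0$ of $D$ onto the part $t\ge0$ of $D'$ which sends
$(w,0)$ to $(h(w),0)$.

The same argument applies to $U$ and $U'$, using a homeomorphism $U\to U'$ homotopic
to $x\mapsto(0,\varphi(x))$. It gives a homeomorphism of the parts $t\le0$ which also
sends $(w,0)$ to $(h(w),0)$. The two homeomorphisms paste together, and
$M\approx D\approx D'$.
\qed
\enddemo

This completes the proof of 1.2. The classification theorem follows from an
infinite regrouping of cylinders, in the manner of Mazur and Stallings \cite{St}.

\demo{5.2. Proof of 1.3} Components of $E$-manifolds are open and path-connected,
and a homotopy equivalence restricts to homotopy equivalences between
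corresponding components. By 1.2 it is therefore enough to consider a homotopy
equivalence $f:X\to Y$ of $E$-domains. Let $g$ be a homotopy inverse. By 3.2 we
may assume that $f$ and $g$ are open embeddings. Glue cylinders top to bottom to
form
$$T=Z(f)\cup Z(g)\cup Z(f)\cup Z(g)\cup\cdots.$$
The cylinders form a locally finite closed cover of $T$.

By 4.5 and 4.4, each block $Z(f)\cup Z(g)$ is homeomorphic to $Z(\id_X)=X\times I$,
with ends fixed. Hence $T\approx X\times[0,\infty)$. Likewise each block
$Z(g)\cup Z(f)$ is homeomorphic to $Y\times I$, with ends fixed. Hence
$$T\approx Z(f)\cup(Y\times[1,\infty))\approx Z^\circ(f).$$
These homeomorphisms are the identity on the initial copy of $X$. Combining them
with (4), we get a homeomorphism $X\times[0,\infty)\to Y$ whose restriction to
$X\times\{0\}$ is homotopic to $f$. By 2.6 there is a homeomorphism
$X\to X\times[0,\infty)$ homotopic to $x\mapsto(x,0)$. The composition is a
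homeomorphism $X\to Y$ homotopic to $f$.
\qed
\enddemo

Our arguments control homotopy classes but not the size of homotopies, so they
leave the following question unanswered.

\proclaim{5.3. Problem} Let $f:M\to M'$ be a map of $E$-manifolds which, for every
open cover $\Cal U$ of $M'$, has a homotopy inverse with homotopies limited by
$\Cal U$ and $f^{-1}(\Cal U)$. Is $f$ close to a homeomorphism with respect to
every open cover of $M'$?
\endproclaim

\Refs
\widestnumber\key{BMRSY}

\ref\key A-S \by R. D. Anderson and R. Schori
\paper Factors of infinite-dimensional manifolds
\jour Trans. Amer. Math. Soc. \vol 142 \yr 1969 \pages 315--330 \endref

\ref\key Ba \by T. Banakh
\paper Topological classification of strong duals to nuclear (LF)-spaces
\jour Studia Math. \vol 138 \yr 2000 \pages 201--208 \endref

\ref\key BMRSY \by T. Banakh, K. Mine, D. Repov\v s, K. Sakai, and T. Yagasaki
\paper Detecting topological groups which are (locally) homeomorphic to LF-spaces
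\jour Topology Appl. \vol 160 \yr 2013 \pages 2272--2284 \endref

\ref\key BMSY \by T. Banakh, K. Mine, K. Sakai, and T. Yagasaki
\paper Homeomorphism and diffeomorphism groups of non-compact manifolds with the
Whitney topology
\jour Topology Proc. \vol 37 \yr 2011 \pages 61--93 \endref

\ref\key B-R \by T. Banakh and D. Repov\v s
\paper A topological characterization of LF-spaces
\jour Topology Appl. \vol 159 \yr 2012 \pages 1475--1488 \endref

\ref\key Ch \by T. A. Chapman
\paper Deficiency in infinite-dimensional manifolds
\jour General Topology Appl. \vol 1 \yr 1971 \pages 263--272 \endref

\ref\key Dy \by J. Dydak
\paper Extension dimension for paracompact spaces
\jour Topology Appl. \vol 140 \yr 2004 \pages 227--243 \endref

\ref\key Hei \by R. E. Heisey
\paper Manifolds modelled on the direct limit of lines
\jour Pacific J. Math. \vol 102 \yr 1982 \pages 47--54 \endref

\ref\key Hen \by D. W. Henderson
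\paper Infinite-dimensional manifolds are open subsets of Hilbert space
\jour Topology \vol 9 \yr 1970 \pages 25--33 \endref

\ref\key H-S \by D. W. Henderson and R. Schori
\paper Topological classification of infinite dimensional manifolds by homotopy type
\jour Bull. Amer. Math. Soc. \vol 76 \yr 1970 \pages 121--124 \endref

\ref\key Kl \by V. L. Klee
\paper Some topological properties of convex sets
\jour Trans. Amer. Math. Soc. \vol 78 \yr 1955 \pages 30--45 \endref

\ref\key Ma \by P. Mankiewicz
\paper On topological, Lipschitz, and uniform classification of LF-spaces
\jour Studia Math. \vol 52 \yr 1974 \pages 109--142 \endref

\ref\key Mi \by E. Michael
\paper Local properties of topological spaces
\jour Duke Math. J. \vol 21 \yr 1954 \pages 163--171 \endref

\ref\key M-S$_1$ \by K. Mine and K. Sakai
\paper Open subsets of LF-spaces
\jour Bull. Pol. Acad. Sci. Math. \vol 56 \yr 2008 \pages 25--37 \endref

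\ref\key M-S$_2$ \by K. Mine and K. Sakai
\paper Simplicial complexes and open subsets of non-separable LF-spaces
\jour Canad. J. Math. \vol 63 \yr 2011 \pages 436--459 \endref

\ref\key Sa$_1$ \by K. Sakai
\paper On $\R^\infty$-manifolds and $Q^\infty$-manifolds
\jour Topology Appl. \vol 18 \yr 1984 \pages 69--79 \endref

\ref\key Sa$_2$ \by K. Sakai
\book Topology of Infinite-Dimensional Manifolds
\publ Springer \yr 2020 \endref

\ref\key St \by J. Stallings
\paper On infinite processes leading to differentiability in the complement of a point
\inbook Differential and Combinatorial Topology
\publ Princeton Univ. Press \yr 1965 \pages 245--254 \endref

\ref\key To \by H. Toru\'nczyk
\paper Characterizing Hilbert space topology
\jour Fund. Math. \vol 111 \yr 1981 \pages 247--262 \endref

\endRefs
\enddocument
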